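\documentclass[12pt,fleqn,a4paper]{article}

\usepackage{amssymb,amsthm,amsmath}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\E}{{\mathbb{E}}}
\newcommand{\St}{{\cal S}}
\newcommand{\dee}{{\rm d}}
\newcommand{\ii}{{\rm i}}
\newcommand{\re}{\mathop{\mathrm{Re}}}
\newcommand{\im}{\mathop{\mathrm{Im}}}
\newcommand{\dist}{\mathop{\mathrm{dist}}}
\newcommand{\Ent}{\mathop{\mathrm{Ent}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{rmrk}[theorem]{Remark}
\newenvironment{remark}{\begin{rmrk} \begin{rm}}{\end{rm} \end{rmrk}}

\begin{document}

\title{The C.~Neumann system with many degrees of freedom: \\
       generalised thermalisation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The C.~Neumann system on $S^{N-1}$ is an interacting integrable system which
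for large $N$ has been conjectured to relax to a generalised Gibbs ensemble.
We consider spring constants that fill an interval and observables that are
averages over the modes.
We prove that every ensemble of extensive energy and entropy relaxes to an
explicit equilibrium, which maximises the entropy for the given values of the
integrals.
The relaxation time does not grow with $N$ and the statement holds in all later
time windows, so that the limits $N \to \infty$ and $t \to \infty$ commute.

The same is proved for the quantum system.
In particular every joint eigenstate of bounded energy per mode satisfies the
generalised eigenstate thermalisation hypothesis for these observables.
Finally we show that the generalised microcanonical ensemble always gives the
classical time averages, while the canonical one may fail for every choice of
its multipliers.
\end{abstract}

\section{Introduction}

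A particle on the sphere $S^{N-1}$ in a quadratic potential is integrable for
every $N$.
This makes the C.~Neumann system a natural place to ask what integrable
dynamics looks like when the number of degrees of freedom is large.
Neumann~\cite{Neumann} solved the case $N = 3$.
Uhlenbeck's integrals and the relation to finite gap Schr\"odinger operators
are explained by Moser~\cite{Moser80,Moser83}, see also~\cite{Mumford}.
Babelon and Talon~\cite{BT} separated the quantum system.
When the spring constants are the eigenvalues of a random matrix the potential
is that of the spherical spin glass~\cite{KTJ}.

A large integrable system is expected to relax to a state that remembers the
values of its integrals and nothing else.
This is the hypothesis of the generalised Gibbs ensemble~\cite{Rigol}.
Cugliandolo, Lozano, Nessi, Picco and Tartaglia~\cite{CLNPT} proposed the
Neumann system as an interacting test case.
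Barbier, Cugliandolo, Lozano and Nessi~\cite{BCLN20,BCLN22} evaluated the
ensemble with a harmonic ansatz, imposing the constraint on average, and found
agreement with time averages computed numerically; see~\cite{GCLS} for the
present state of this programme.
Giachetti, Solfanelli and Defenu~\cite{GSD} used the Neumann system to explain
relaxation in the large $n$ limit of the $O(n)$ model.
At fixed $N$ an infinite time average is an average over a Liouville
torus~\cite{Yuz}, but this does not say what the average is, whether nearby
tori give nearby averages uniformly in $N$, or how long one has to wait.
For quantum systems Cassidy, Clark and Rigol~\cite{CCR} suggested that already
a single eigenstate is described by the values of the integrals.
Ishii and Mori~\cite{IM} proved this for non-interacting systems.

For the Neumann system these works contain no proof that relaxation takes
place, and in~\cite{BCLN22} it is left open whether the time it needs grows
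with $N$.
The present paper settles these questions for the strictly constrained system
and for macroscopic observables, i.e.\ for functions of the sums
$\sum f(a_i) x_i^2$, $\sum f(a_i) x_i y_i$ and $\sum f(a_i) y_i^2$, where the
$a_i$ are the spring constants.
Our main result is that for most of the time, in any time window that is long
compared to~$1$, these observables are close to explicit functions of the
integrals.
The position of the window is arbitrary, and its length need not be related
to~$N$.
Classically the initial ensemble only has to have energy and relative entropy
of order $N$.
For the quantum system no condition on the entropy is needed, so that all
joint eigenstates of bounded energy per mode are covered.
Neither closeness to equilibrium nor weak coupling is assumed.
We do not treat individual modes, and since the proof uses compactness it does
not give a rate.

The argument has two parts.
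Following Moser we view the Lagrange multiplier of the constraint as the
potential of a Schr\"odinger operator on the time axis.
An averaging identity from the theory of Johnson and Moser~\cite{JM} and
Kotani~\cite{Kotani} then shows that a stationary measure sits on equilibria,
provided that the $2 \times 2$ Gram matrices of positions and momenta of
neighbouring modes are non-degenerate.
The second part is that degeneracy is excluded at all times, by Liouville's
theorem in the classical case and by the uncertainty relation in the quantum
case.

In the next section we set up the macroscopic description and find the
equilibria.
Stationary measures are classified in Section~\ref{sec:stat}.
The relaxation theorems for the classical and the quantum system are proved in
Sections~\ref{sec:class} and~\ref{sec:quant}.
In the final Section~\ref{sec:ens} we compare with the generalised ensembles.
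The microcanonical form of the hypothesis turns out to be true, and the
canonical form to be false in general.

\section{Macroscopic Description}
\label{sec:macro}

We embed $T^*S^{N-1}$ in $\R^{2N}$ by $|x| = 1$ and $\langle x, y \rangle = 0$.
The Hamiltonian $H = \frac12 |y|^2 + \frac12 \sum a_i x_i^2$ gives the
equations of motion
\begin{equation} \label{eqn:motion}
   \dot x_i = y_i \,, \qquad \dot y_i = (q - a_i) x_i \,, \qquad
   q = \sum a_j x_j^2 - |y|^2 \,.
\end{equation}
The spins of~\cite{CLNPT} are $\sqrt{N} x_i$, so $H$ is the energy per mode.
The $a_i$ depend on $N$ and need not be distinct.
Throughout the paper we assume that $a_i \in [0,1]$ and that
\begin{equation} \label{eqn:rho}
   \rho_N = \frac1N \sum \delta_{a_i} \longrightarrow \rho(\lambda) \, \dee\lambda
   \quad \mbox{weakly}, \qquad \rho > 0 \mbox{ a.e.\ on } [0,1] \,.
\end{equation}
The limit measure is also denoted by $\rho$.
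The semicircle law is an example.

\subsection{States and observables}

To a point in phase space we assign the matrix valued measure
\begin{displaymath}
   \Sigma = \begin{pmatrix} X & Z \\ Z & Y \end{pmatrix}
   = \sum_{i=1}^N
   \begin{pmatrix} x_i^2 & x_i y_i \\ x_i y_i & y_i^2 \end{pmatrix}
   \delta_{a_i} \,.
\end{displaymath}
Thus $\Sigma(I)$ is the Gram matrix of the group of modes with $a_i \in I$.
Its entries are the invariants by which Dullin and Han{\ss}mann~\cite{DH}
reduce the system when the constants within each group coincide.

We write $X(f) = \int f \, \dee X$, and likewise for the other measures.
Fix $E > 0$.
The space of {\em states} $\St$ consists of all measures $\Sigma$ on $[0,1]$
with values in the real positive semi-definite $2 \times 2$ matrices for which
\begin{displaymath}
   X(1) = 1 \,, \qquad Z(1) = 0 \,, \qquad
   H = \tfrac12 \big( Y(1) + X(\lambda) \big) \leq E \,.
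\end{displaymath}
It is compact in the weak topology and does not depend on $N$.
Let $\dist$ be a metric for this topology.
The density of the absolutely continuous part of $\Sigma$ is denoted by
$\Sigma'$.

With $q = X(\lambda) - Y(1)$ equations~\eqref{eqn:motion} become
\begin{equation} \label{eqn:macro}
\begin{aligned}
   \dot X(f) & = 2 Z(f) \,, \\
   \dot Z(f) & = Y(f) + q X(f) - X(\lambda f) \,, \\
   \dot Y(f) & = 2 q Z(f) - 2 Z(\lambda f) \,.
\end{aligned}
\end{equation}
An {\em observable} is a function $F = \phi(\Sigma(f_1), \dots, \Sigma(f_r))$
on $\St$, where the $f_j$ are continuous and $\phi$ is $C^1$ near the range of
its argument.
It is called polynomial if $\phi$ and the $f_j$ are polynomials.
The chain rule and~\eqref{eqn:macro} define a continuous function $\dot F$ on
all of $\St$.

\subsection{Integrals of motion}

For $z \notin [0,1]$ define, as in~\cite{Mumford},
\begin{displaymath}
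   M(z) = \begin{pmatrix} U & V \\ V & W \end{pmatrix}
   = \int \frac{\dee \Sigma(\lambda)}{\lambda - z}
   - \begin{pmatrix} 0 & 0 \\ 0 & 1 \end{pmatrix} , \qquad
   D(z) = V^2 - UW \,.
\end{displaymath}
From~\eqref{eqn:macro} we find
\begin{equation} \label{eqn:Lax}
   \dot U = 2V \,, \qquad \dot V = W + (q - z) U \,, \qquad
   \dot W = 2 (q - z) V \,,
\end{equation}
whence $\dot D = 0$.
Denote by $f[\lambda, \mu]$ the divided difference of $f$ and put
\begin{displaymath}
   Q(f) = X(f) + \iint f[\lambda, \mu]
   \big( \dee X(\lambda) \, \dee Y(\mu) - \dee Z(\lambda) \, \dee Z(\mu) \big) \,.
\end{displaymath}
Then $D(z) = Q(1/(\lambda - z))$, so the {\em charges} $Q_k = Q(\lambda^k)$
are, up to sign, the coefficients of $D$ at infinity.
They are polynomial observables with $\dot Q_k = 0$, and $Q_0 = 1$,
$Q_1 = 2H$.
For $N$ distinct constants $Q(f) = \sum f(a_i) F_i$, where
\begin{displaymath}
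   F_i = x_i^2 + \sum_{j \neq i} \frac{L_{ij}^2}{a_i - a_j} \,, \qquad
   L_{ij} = x_i y_j - x_j y_i
\end{displaymath}
are Uhlenbeck's integrals.

\begin{lemma} \label{lem:sign}
   Let $\Sigma \in \St$.
   Then $D(z) \notin (-\infty, 0]$ for $\im z \neq 0$.
   There is a number $\beta \in [-2E, 0]$, depending continuously on $\Sigma$,
   such that $D > 0$ on $(-\infty, \beta)$ and $D < 0$ on
   $(\beta, 0) \cup (1, \infty)$.
\end{lemma}

\begin{proof}
Let $\im z > 0$.
If $Y = 0$ then $Z = 0$ and $D = U$ has positive imaginary part.
Otherwise the total mass of $\Sigma$ is positive definite, and so is $\im M$.
Then $-D = \det M = (\mu_1 + \ii)(\mu_2 + \ii) \det \im M$ with real
$\mu_1, \mu_2$, and this does not lie in $[0, \infty)$.

For real $z > 1$ the integral in $M$ is negative semi-definite, so that
$D \leq U < 0$.
For real $z < 0$ we have $U > 0$ and $D = U (1 - \varphi)$ with
\begin{displaymath}
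   \varphi(z) = \min_{c \in \R} \int \frac{\dee (Y - 2cZ + c^2 X)}{\lambda - z} \,.
\end{displaymath}
The measures in the numerator are non-negative.
Hence $\varphi$ is non-decreasing, it is strictly increasing where it is
positive, and $\varphi(z) \leq 2E/|z|$.
Take for $\beta$ the solution of $\varphi = 1$ if there is one, and $\beta = 0$
otherwise.
Continuity follows because $D(z)$ is continuous in $\Sigma$ for each $z < 0$.
\end{proof}

\noindent
The principal square root $s = \sqrt{D}$ is therefore holomorphic on
$\C \setminus [\beta, \infty)$.

\subsection{Equilibria}

\begin{proposition} {\em (Equilibrium)} \label{prop:equi}
   For $\Sigma \in \St$ there is a probability measure $X_*$ on $[0,1]$ with
   \begin{equation} \label{eqn:equi}
      \int \frac{\dee X_*(\lambda)}{\lambda - z} = U_*(z)
      = \frac{\sqrt{D(z)}}{\sqrt{\beta - z}} \,.
   \end{equation}
   The measure $\Sigma_*$ with entries $X_*$, $Z_* = 0$ and
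   $Y_* = (\lambda - \beta) X_*$ belongs to $\St$, has the same charges as
   $\Sigma$, and is a fixed point of~\eqref{eqn:macro} with $q = \beta$.
   It depends only on the charges, and $\Sigma \mapsto \Sigma_*$ is continuous.
\end{proposition}

\begin{proof}
In the upper half plane $\arg U_* = \frac12 (\arg D - \arg(\beta - z))$ is
bounded and harmonic.
It tends to $0$ on $(-\infty, \beta)$, and its limit points on
$(\beta, \infty)$ lie in $[0, \pi]$.
By the maximum principle $\im U_* \geq 0$.
As $z^2 U_*^2 \to 1$ at infinity, $U_*$ is the Stieltjes transform of a
probability measure.
The function $U_*^2$ is holomorphic off $[0,1]$, because $D(\beta) = 0$ if
$\beta < 0$, and it is non-negative on $\R \setminus [0,1]$.
Hence the measure is supported in $[0,1]$.

For $\Sigma_*$ we have $V = 0$ and $W = (z - \beta) U_*$.
Its function $D$ is thus $(\beta - z) U_*^2$, the same as that of $\Sigma$, and
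in particular the energy is the same.
Clearly $q = \beta$, and the right hand sides of~\eqref{eqn:macro} vanish.
Finally, $\beta$ is determined by $D$, and $\beta$ and $U_*(z)$ are continuous
in~$\Sigma$.
\end{proof}

\noindent
Taking boundary values in~\eqref{eqn:equi} gives the densities
\begin{equation} \label{eqn:dens}
   X_*' = \frac{j}{\omega} \,, \qquad Y_*' = j \omega \,, \qquad
   \omega = \sqrt{\lambda - \beta} \,, \qquad
   j = \frac1\pi \re s(\lambda + \ii 0) \,.
\end{equation}
This is the form that the relative equilibria of~\cite{DH} have for finitely
many groups of modes.

\section{Stationary Measures}
\label{sec:stat}

We call a probability measure $P$ on $\St$ {\em stationary} if
$\int \dot F \, \dee P = 0$ for every polynomial observable $F$.
The same then holds for all observables, as is seen by approximating the $f_j$
uniformly and $\phi$ in $C^1$ by polynomials.

\subsection{Weyl functions}

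By~\eqref{eqn:motion} each $x_i$ solves $-\ddot x_i + q x_i = a_i x_i$.
The Weyl functions of this Schr\"odinger equation are algebraic in $M$, and we
take
\begin{displaymath}
   n_\pm(z) = \frac{\pm V - s}{U} \,, \qquad z \in \C \setminus [\beta, \infty)
\end{displaymath}
as their definition.
Note that $U$ has no zeros in this domain.

\begin{lemma} \label{lem:Weyl}
   For $\im z > 0$ we have $\im n_\pm > 0$ and
   \begin{equation} \label{eqn:key}
      |U|^2 \, \im n_+ \, \im n_- = \det \im M + (\im s)^2 \,.
   \end{equation}
   For $\im z > 0$, and for real $z < -2E$, the real and imaginary parts of
   $n_\pm(z)$ are observables and
   \begin{equation} \label{eqn:Riccati}
      \pm \dot n_\pm = q - z - n_\pm^2 \,.
   \end{equation}
   As $z \to \infty$ along the negative or the imaginary axis,
   $n_\pm = -\sqrt{-z} + O(|z|^{-1/2})$ uniformly on $\St$.
\end{lemma}

\begin{proof}
Equation~\eqref{eqn:Riccati} is verified using~\eqref{eqn:Lax}, $\dot s = 0$
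and $s^2 = V^2 - UW$.
The asymptotics follow from $U = -z^{-1} + O(z^{-2})$, $V = O(z^{-2})$ and
$W = -1 + O(z^{-1})$.
Identity~\eqref{eqn:key} is proved in Appendix~\ref{app}.
Its right hand side is positive in both cases considered in the proof of
Lemma~\ref{lem:sign}.
Hence $\im n_\pm$ does not vanish in the upper half plane, and the asymptotics
determine the sign.
\end{proof}

\noindent
In particular $U$, $n_\pm$ and $s = -\frac12 U (n_+ + n_-)$ have finite
boundary values almost everywhere, and there
$\im M(\lambda + \ii 0) = \pi \Sigma'(\lambda)$.

\begin{proposition} {\em (Maximal entropy)}
   For every $\Sigma \in \St$ we have $\det \Sigma' \leq \det \Sigma_*'$
   almost everywhere.
   Hence $\Sigma_*$ maximises the Boltzmann entropy
   $\frac12 \int \log \det (\Sigma'/\rho) \, \dee \rho$ among the states with
   the same charges.
\end{proposition}

\begin{proof}
The left hand side of~\eqref{eqn:key} is at most
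$\frac14 |U|^2 |n_+ + n_-|^2 = |s|^2$.
Thus $\det \im M \leq (\re s)^2$, and in the limit $\det \Sigma' \leq j^2$.
By~\eqref{eqn:dens} this equals $\det \Sigma_*'$.
\end{proof}

\subsection{Rigidity}

A state is called {\em non-degenerate} if for almost every $\lambda \in [0,1]$
\begin{equation} \label{eqn:nondeg}
   \det \Sigma'(\lambda) > 0 \qquad \mbox{or} \qquad
   D(\lambda + \ii 0) \notin [0, \infty) \,.
\end{equation}

\begin{theorem} {\em (Rigidity)} \label{thm:rigid}
   Let $P$ be stationary and let $P$--almost every state be non-degenerate.
   Then $\Sigma = \Sigma_*$ for $P$--almost every $\Sigma$.
\end{theorem}

\begin{proof}
If $\psi$ is a polynomial in the charges then $\int \psi \dot F \, \dee P = 0$.
So the conditional expectation of $\dot F$ given all charges vanishes.
Since it suffices to test countably many $F$, almost every conditional measure
of $P$ is stationary.
We may therefore assume that $D$ and $\beta$ are constant on the support
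of~$P$.
Write $\E$ for the expectation and put $w = -\E \, n_+$.
This function is holomorphic on $\C \setminus [\beta, \infty)$ and real on
$(-\infty, \beta)$.

The imaginary part of~\eqref{eqn:Riccati} says that the derivative of the
observable $\log \im n_+$ is $-2 \re n_+ - \im z / \im n_+$.
Averaging gives the identity of~\cite{Kotani},
\begin{equation} \label{eqn:Kotani}
   2 \re w(z) = \E \, \frac{\im z}{\im n_+(z)} \,, \qquad \im z > 0 \,.
\end{equation}
In the Nevanlinna representation
$\im n_+(z) / \im z = b + \int |t - z|^{-2} \, \dee \nu(t)$ we use
$|t - z|^2 \leq (1 + |z|^2)(1 + t^2)$ and obtain
\begin{displaymath}
   0 < \frac{\im z}{\im n_+(z)} \leq \frac{1 + |z|^2}{\im n_+(\ii)}
   \leq C (1 + |z|^2) \,,
\end{displaymath}
where $C$ is independent of $\Sigma$ by compactness.
For a non-degenerate state the right hand side of~\eqref{eqn:key} has a
positive limit at almost every $\lambda > \beta$.
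On $[0,1]$ this is~\eqref{eqn:nondeg}, and elsewhere $D < 0$.
Consequently $\im n_+(\lambda + \ii 0) > 0$ for these $\lambda$.
Fubini's theorem and dominated convergence in~\eqref{eqn:Kotani} now give
$\re w(\lambda + \ii 0) = 0$ for almost every $\lambda > \beta$.

Substitute $z = \beta - \kappa^2$ with $\re \kappa > 0$.
Then $\re w$ is a non-negative harmonic function on the half plane which is
bounded on bounded sets and has boundary values $0$ almost everywhere.
Its Poisson representation thus reduces to a multiple of $\re \kappa$.
Since $w$ is real for real $\kappa$ and $w / \kappa \to 1$ as
$\kappa \to +\infty$, we conclude that $w = \kappa$.

From now on let $\kappa$ be real and so large that $z < -2E$.
The difference $n_+ - n_- = 2V/U$ is the derivative of $\log U$, whence
$\E \, n_- = \E \, n_+ = -\kappa$.
Averaging~\eqref{eqn:Riccati} gives
$\E \, n_\pm^2 = \E (q - \beta) + \kappa^2$, and therefore
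\begin{displaymath}
   \E (n_\pm + \kappa)^2 = \E (q - \beta) \,.
\end{displaymath}
The right hand side does not depend on $\kappa$, while the left hand side
tends to $0$ as $\kappa \to \infty$ by Lemma~\ref{lem:Weyl}.
So both sides vanish, and almost surely $n_\pm = -\kappa$ for all large
rational $\kappa$.
This means $V = 0$, $U = s/\kappa = U_*$ and $W = -D/U = (z - \beta) U_*$.
These values of the Stieltjes transform determine the measure, so
$\Sigma = \Sigma_*$.
\end{proof}

\section{Relaxation of the classical System}
\label{sec:class}

Let $\mu_N$ be the invariant probability measure on $T^*S^{N-1}$ with density
proportional to ${\rm e}^{-NH}$.
Fix a constant $C_0$.
A probability measure $P_N$ on $T^*S^{N-1}$ is an {\em admissible ensemble} if
\begin{displaymath}
   H \leq E \mbox{ almost surely} \qquad \mbox{and} \qquad
   \Ent(P_N | \mu_N) = \int \log \frac{\dee P_N}{\dee \mu_N} \, \dee P_N
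   \leq C_0 N \,.
\end{displaymath}
This property is preserved by the flow and, since relative entropy is convex,
by averaging over time.
We shall use the standard inequality
\begin{equation} \label{eqn:entropy}
   P_N(A) \leq \frac{\Ent(P_N | \mu_N) + \log 2}{\log (1/\mu_N(A))} \,.
\end{equation}

\subsection{Groups of modes}

\begin{lemma} \label{lem:entropy}
   Let $P_N$ be admissible ensembles, $N \to \infty$, and let the law of
   $\Sigma$ under $P_N$ converge weakly to $P$.
   Then $P$--almost every state has $\det \Sigma' > 0$ almost everywhere on
   $[0,1]$.
\end{lemma}

\begin{proof}
Otherwise there is $\delta > 0$ such that with probability greater than
$\delta$ the set where $\det \Sigma' = 0$ has $\rho$--measure greater than
$\delta$.
Let $\varepsilon > 0$, and divide $[0,1]$ into $2^k$ closed intervals $I$ of
equal length.
Call $I$ thin if $\det \Sigma(I) < \varepsilon \rho(I)^2$, and let
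$A \subset \St$ be the set of states whose thin intervals have total
$\rho$--measure greater than $\delta$.
This set is open, because $\det \Sigma(I)$ is upper semi-continuous.
By Lebesgue's differentiation theorem and Fatou's lemma we can choose $k$,
depending on $\varepsilon$, so that $P(A) > \delta$.

Let $g, g'$ be independent Gaussian vectors in $\R^N$ with covariance $1/N$
times the identity, and put
\begin{equation} \label{eqn:Gauss}
   x = g / |g| \,, \qquad y = g' - \langle g', x \rangle x \,.
\end{equation}
The measure $\mu_N$ has density at most ${\rm e}^{N/2}$ with respect to the
law of $(x,y)$.
Assign each mode $i$ to one interval containing $a_i$.
The group belonging to $I$ has $m$ members, where $m/N \to \rho(I) > 0$, and
its Gram matrix is at most $\Sigma(I)$.
The passage~\eqref{eqn:Gauss} from $(g, g')$ to $(x,y)$ is triangular with
determinant $1/|g|$.
By Gram--Schmidt orthogonalisation the Gram determinant of the group is
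therefore
\begin{displaymath}
   \frac{\chi^2_m \, \chi^2_{m-1}}{N^2 |g|^2} \,,
\end{displaymath}
where the chi-square variables of all groups are independent.
Recall that the probability of $\chi^2_m \leq tm$ for $t < 1$, and of
$\chi^2_m \geq tm$ for $t > 1$, is at most $(t {\rm e}^{1-t})^{m/2}$.
If $|g|^2 \leq \varepsilon^{-1/2}$ and $I$ is thin then for large $N$ one of
the two variables of $I$ is less than $2 \varepsilon^{1/4} (m-1)$.
For small $\varepsilon$ this has probability at most
$2 (2 {\rm e} \varepsilon^{1/4})^{(m-1)/2}$.
Summing over the possible collections of thin intervals we find, for large $N$,
\begin{displaymath}
   {\rm e}^{-N/2} \mu_N(\Sigma \in A) \leq
   C_k (2 {\rm e} \varepsilon^{1/4})^{\delta N/4}
   + \big( \varepsilon^{-1/2} {\rm e}^{1 - \varepsilon^{-1/2}} \big)^{N/2} \,.
\end{displaymath}
Hence $\liminf N^{-1} \log (1/\mu_N(\Sigma \in A)) \geq r(\varepsilon)$, where
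$r$ does not depend on $k$ and $r \to \infty$ as $\varepsilon \to 0$.
Since $A$ is open, \eqref{eqn:entropy} gives
$P(A) \leq C_0 / r(\varepsilon)$.
For small $\varepsilon$ this contradicts $P(A) > \delta$.
\end{proof}

\subsection{Time averages}

Along an orbit $\Sigma(t)$ the equilibrium $\Sigma_*$ is constant, so it is a
function of the initial condition.

\begin{theorem} {\em (Relaxation)} \label{thm:class}
   For every $\varepsilon > 0$ there are $N_0$ and $\tau_0$ such that for all
   $N \geq N_0$, all $\tau \geq \tau_0$, all $t_0 \in \R$ and every admissible
   ensemble of initial conditions
   \begin{displaymath}
      \frac{1}{\tau} \int_{t_0}^{t_0 + \tau}
      \E \dist \big( \Sigma(t), \Sigma_* \big) \, \dee t \leq \varepsilon \,.
   \end{displaymath}
\end{theorem}

\begin{proof}
Suppose that the inequality fails along a sequence with $N \to \infty$ and
$\tau \to \infty$.
The ensembles averaged over the respective windows are admissible, and after
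passing to a subsequence the corresponding laws of $\Sigma$ converge to a
measure $P$ on $\St$.
For a polynomial observable the average of $\dot F$ over a window is at most
$2 \tau^{-1} \max |F|$ in modulus, whence $P$ is stationary.
By Lemma~\ref{lem:entropy} almost every state is non-degenerate, and
Theorem~\ref{thm:rigid} gives $\int \dist(\Sigma, \Sigma_*) \, \dee P = 0$.
But the integrand is continuous, so the integral is at least $\varepsilon$.
\end{proof}

\noindent
Taking $N \to \infty$ before $\tau \to \infty$ gives the regime studied
in~\cite{CLNPT}.
In the opposite order we obtain the averages over individual Liouville tori.
Theorem~\ref{thm:class} shows that both give $\Sigma_*$, and so does
everything in between.
Since the motion at fixed $N$ is recurrent, the average over time cannot be
replaced by a bound that holds along each orbit at all late times.

The second alternative in~\eqref{eqn:nondeg} only involves the charges.
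This leads to a statement without any randomness.

\begin{theorem} {\em (Single orbits)}
   Consider one orbit with $H \leq E$ for each $N$, and assume that the
   charges converge to those of a state $\bar\Sigma$ with
   $D(\lambda + \ii 0) \notin [0, \infty)$ for almost every
   $\lambda \in [0,1]$.
   Then the average of $\dist(\Sigma(t), \bar\Sigma_*)$ over any windows of
   length $\tau_N \to \infty$ tends to $0$.
\end{theorem}

\begin{proof}
As before, every limit $P$ of the time averages is stationary.
It is supported on states with the same function $D$ as $\bar\Sigma$.
These are non-degenerate, so $P$ is the point mass at $\bar\Sigma_*$.
\end{proof}

\begin{remark}
Some hypothesis on the initial condition is necessary, since two modes span an
invariant subsystem with periodic orbits.
Also~\eqref{eqn:rho} cannot be dropped.
When the $a_i$ take only two values, $\Sigma$ follows the reduced system
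of~\cite{DH} with one degree of freedom, and in general oscillates forever.
\end{remark}

\section{The quantum System}
\label{sec:quant}

Fix $\hbar > 0$.
Since the spins are $\sqrt N x_i$, the effective Planck constant is
$h = \hbar / N$.
On $L^2(S^{N-1})$ the momenta are the symmetric operators
$p_i = -\ii h (\nabla_i - c x_i)$, where $c = (N-1)/2$ and $\nabla_i$ is
differentiation along the spherical gradient of $x_i$.
They satisfy
\begin{equation} \label{eqn:CCR}
\begin{aligned}
   & [x_i, p_j] = \ii h (\delta_{ij} - x_i x_j) \,, \qquad
   [p_i, p_j] = -\ii h L_{ij} \,, \\
   & \sum x_j p_j = - \sum p_j x_j = \ii h c \,,
\end{aligned}
\end{equation}
where now $L_{ij} = x_i p_j - x_j p_i = p_j x_i - p_i x_j$.
Put $K = \sum p_i^2 = -h^2 \Delta + h^2 c^2$ and
$\hat H = \frac12 K + \frac12 \sum a_i x_i^2$.
The time evolution is ${\rm e}^{-\ii t \hat H / h}$, and for an operator $A$ we
write $\dot A = (\ii/h) [\hat H, A]$.
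For a polynomial $f$ let
\begin{displaymath}
\begin{aligned}
   \hat X(f) & = \sum f(a_i) x_i^2 \,, \qquad
   \hat Y(f) = \sum f(a_i) p_i^2 \,, \\
   \hat Z(f) & = \tfrac12 \sum f(a_i) (x_i p_i + p_i x_i) \,.
\end{aligned}
\end{displaymath}
A polynomial observable $F$ is quantised to $\hat F$ by substituting these
operators and symmetrising all products.

\subsection{Ordering}

A {\em word} is a sum over indices $i_1, \dots, i_r$ of
$f_1(a_{i_1}) \cdots f_r(a_{i_r})$ times a fixed product of $2r$ letters $x$
or $p$, in which every index is attached to exactly two letters.
Here the $f_l$ are polynomials.
An example is $\sum_{i,j} f(a_i) x_i p_j x_i p_j$.
We write $A \equiv B$ if $A - B$ is $h$ times a linear combination of finitely
many fixed words, with coefficients bounded in $N$.

\begin{lemma} \label{lem:words}
   On the spectral subspace $\hat H \leq E$ the norm of every word is bounded
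   uniformly in $N$.
\end{lemma}

\begin{proof}
Let ${\cal H}^m$ be the Sobolev space with norm $\| (1+K)^{m/2} \psi \|$, for
$m$ an integer.
Consider $x = (x_i)$ and $p = (p_i)$ as operators from $L^2$ to
$L^2 \otimes \C^N$, so that $\| x \psi \| = \| \psi \|$ and
$\| p \psi \| = \| K^{1/2} \psi \|$.
They change the degree $l$ of a spherical harmonic by $\pm 1$.
On harmonics of degree $l$ the operator $K^{1/2}$ is
$h ((l + c - \frac12)^2 + c - \frac14)^{1/2}$, which changes by at most $h$
from one degree to the next.
Hence $x : {\cal H}^m \to {\cal H}^m \otimes \C^N$ and
$p : {\cal H}^{m+1} \to {\cal H}^m \otimes \C^N$ are bounded uniformly in $N$
for each $m$, and so are their adjoints.

Read a word from the right.
The first occurrence of an index applies $x$ or $p$ and creates a tensor factor
$\C^N$.
The second one applies the bounded diagonal matrix $f(a_i)$ to this factor and
removes it by $x^*$ or $p^*$.
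So a word is uniformly bounded from ${\cal H}^{2r}$ to $L^2$.
Finally, $K = 2 \hat H - \hat X(\lambda)$ and $\hat X(\lambda)$ is uniformly
bounded on each ${\cal H}^m$.
By induction on $m$ the norm of ${\cal H}^{2m}$ is at most $C_m$ times that of
$L^2$ on the subspace $\hat H \leq E$.
\end{proof}

\begin{lemma} \label{lem:order}
   For polynomial observables $\hat F \hat G \equiv \widehat{FG}$, and the
   derivative of $\hat F$ is $\equiv$ the quantisation of $\dot F$.
   For a polynomial $f$ the operator
   \begin{displaymath}
      \tilde Q(f) = \hat X(f) + \sum_{i<j} f[a_i, a_j] L_{ij}^2
      + \frac{h^2}{4} \sum_{i,j} f[a_i, a_j]
   \end{displaymath}
   commutes with $\hat H$ and is $\equiv$ the quantisation of $Q(f)$.
\end{lemma}

\begin{proof}
By~\eqref{eqn:CCR}, interchanging adjacent letters with different summation
indices changes a word by $h$ times words.
Indeed, the term $\delta_{ij}$ merges two indices into one that still occurs
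twice.
This gives the first claim.
Letters with the same index may not be interchanged, instead
\begin{equation} \label{eqn:same}
\begin{aligned}
   \sum f(a_i) x_i p_i & \equiv \hat Z(f) + \tfrac{\ii \hbar}{2} \rho_N(f) \,, \\
   \sum f(a_i) p_i x_i & \equiv \hat Z(f) - \tfrac{\ii \hbar}{2} \rho_N(f) \,.
\end{aligned}
\end{equation}
From~\eqref{eqn:CCR} we compute $\dot x_i = p_i$ and
\begin{displaymath}
   \dot p_i = \tfrac12 \sum_j (p_j L_{ji} + L_{ji} p_j)
   + (\hat X(\lambda) - a_i) x_i
   = - \sum_j p_j x_i p_j + (\hat X(\lambda) - a_i) x_i \,.
\end{displaymath}
Insert this into the derivatives of $\hat X(f)$, $\hat Z(f)$ and $\hat Y(f)$
and move the letters with index $j$ to the front.
No two letters with index $i$ are interchanged in the process, and we
obtain~\eqref{eqn:macro} with $\equiv$ in place of equality.
The Leibniz rule extends this to all $\hat F$.

Expand $L_{ij}^2$ in the same way, using that $f[\lambda, \mu]$ is a symmetric
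polynomial.
The terms $x_i p_j x_i p_j$ give the part of $Q(f)$ containing $X$ and $Y$.
By~\eqref{eqn:same} the terms $-x_i p_j x_j p_i$ give the part containing $Z$,
together with a constant that cancels the last sum in $\tilde Q(f)$; the mixed
terms drop out by symmetry.
Next, $L_{ij}$ commutes with $\sum_{k<l} L_{kl}^2 = -h^2 \Delta$, and
$[L_{ij}^2, \hat X(f)] = (f(a_i) - f(a_j)) [L_{ij}^2, x_i^2]$.
Therefore
\begin{displaymath}
   [\tilde Q(f), 2 \hat H] = \sum_{i<j}
   \big( f[a_i, a_j] (a_i - a_j) - f(a_i) + f(a_j) \big) [L_{ij}^2, x_i^2] = 0 \,.
\end{displaymath}
\end{proof}

\noindent
The operators $\tilde Q_k = \tilde Q(\lambda^k)$ also commute with each
other~\cite{BT}, so they have a basis of joint eigenstates.

\subsection{Eigenstates and time averages}

We need the following consequence of Jacobi's representation
theorem~\cite{Jacobi}, see~\cite[Ch.~5]{Marshall}.
Let ${\cal R}$ be a commutative real algebra with unit, ${\cal G}$ a subset,
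and ${\cal M}$ the set of finite sums of elements $F^2$ and $F^2 G$ with
$F \in {\cal R}$, $G \in {\cal G}$.
Assume that for every generator $F$ of ${\cal R}$ there is a constant $C$ with
$C \pm F \in {\cal M}$.
Then every linear functional $\ell$ with $\ell(1) = 1$ and $\ell \geq 0$ on
${\cal M}$ is given by a probability measure on the set of homomorphisms
${\cal R} \to \R$ that are non-negative on ${\cal G}$.

\begin{theorem} {\em (Quantum relaxation)} \label{thm:quant}
   For each $N$ take a pure or mixed state supported in the spectral subspace
   $\hat H \leq E$, and denote its expectation values at time $t$ by
   $\langle \, \cdot \, \rangle_t$.
   Assume that there are numbers $\bar Q_k$ with
   $\langle (\tilde Q_k - \bar Q_k)^2 \rangle_0 \to 0$ for every $k$.
   Then the $\bar Q_k$ are the charges of an equilibrium $\Sigma_* \in \St$,
   and for every polynomial observable $F$, all $t_N \in \R$ and all
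   $\tau_N \to \infty$
   \begin{displaymath}
      \frac{1}{\tau_N} \int_{t_N}^{t_N + \tau_N}
      \big\langle (\hat F - F(\Sigma_*))^2 \big\rangle_t \, \dee t
      \longrightarrow 0 \,.
   \end{displaymath}
\end{theorem}

\begin{proof}
Let ${\cal R}$ be the polynomial algebra generated by the symbols
$X(\lambda^k)$, $Y(\lambda^k)$, $Z(\lambda^k)$.
By Lemma~\ref{lem:words} every subsequence has a further subsequence along
which the window average of $\langle \hat F \rangle_t$ converges, for all
$F \in {\cal R}$, to a limit $\ell(F)$.
By Lemma~\ref{lem:order} we have $\ell(F^2) \geq 0$ and $\ell(\dot F) = 0$,
and also $\ell((Q_k - \bar Q_k)^2) = 0$ because $\tilde Q_k$ is conserved.

Let ${\cal G}$ consist of $\pm (X(1) - 1)$, $\pm Z(1)$, $E - H$ and
\begin{equation} \label{eqn:uncert}
   |u|^2 X(f) + |v|^2 Y(f) + 2 \re (\bar u v) Z(f)
   - \hbar \im (\bar u v) \rho(f)
\end{equation}
for all $u, v \in \C$ and all polynomials $f \geq 0$ on $[0,1]$.
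We claim that $\ell(F^2 G) \geq 0$ for $G \in {\cal G}$.
For the constraints this holds because $\hat X(1) = 1$ and $\hat Z(1) = 0$.
For~\eqref{eqn:uncert} it follows from~\eqref{eqn:same} and the positivity of
the operator
$\hat F \sum f(a_i) (u x_i + v p_i)^* (u x_i + v p_i) \hat F$.
For $E - H$ we apply the Cauchy--Schwarz inequality repeatedly and use
$\ell(H^{2m}) \leq E^{2m}$.
With $m$ a power of $2$ this gives
\begin{displaymath}
   \ell(F^2 H) \leq \ell(F^2)^{1 - 1/m} \, \ell(F^2 H^m)^{1/m}
   \leq \ell(F^2)^{1 - 1/m} \, \ell(F^4)^{1/(2m)} E \,,
\end{displaymath}
and we let $m \to \infty$.

Taking $f = \lambda^k$ and $f = 1 - \lambda^k$ in~\eqref{eqn:uncert} shows
that all generators are bounded in the required sense.
A homomorphism that is non-negative on ${\cal G}$ is given by the moments of a
state $\Sigma \in \St$, by the Riesz representation theorem.
Moreover, for this state the Hermitian matrix with diagonal entries $X$, $Y$
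and off-diagonal entries $Z \pm \frac{\ii}{2} \hbar \rho$ is a positive
semi-definite measure.
Passing to densities we obtain the uncertainty relation
\begin{displaymath}
   \det \Sigma' \geq \tfrac14 \hbar^2 \rho^2 > 0
   \qquad \mbox{almost everywhere on } [0,1] \,.
\end{displaymath}
Thus $\ell$ is given by a stationary measure $P$ on $\St$, supported on
non-degenerate states with charges $\bar Q_k$.
By Theorem~\ref{thm:rigid} it is the point mass at the equilibrium with these
charges.
As this does not depend on the subsequence, the result follows.
\end{proof}

\begin{corollary} {\em (Eigenstate thermalisation)}
   Let $\psi_N$ be any normalised joint eigenstates of the $\tilde Q_k$ with
   energy at most $E$, whose eigenvalues converge to $\bar Q_k$.
   Then $\| (\hat F - F(\Sigma_*)) \psi_N \| \to 0$ for every polynomial
   observable, where $\Sigma_*$ is given by~\eqref{eqn:equi} with
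   $D(z) = - \sum \bar Q_k z^{-k-1}$ near infinity.
   \hfill $\Box$
\end{corollary}

\noindent
The eigenvalues are bounded by Lemma~\ref{lem:words}, so they always converge
along subsequences.
There are hence no exceptional eigenstates.

\section{Generalised Ensembles}
\label{sec:ens}

We return to the classical system and say that a sequence of ensembles has
{\em sharp charges} if every $Q_k$ converges in probability to a number
$\bar Q_k$.
For admissible ensembles $\Sigma_*$ then converges in probability to a fixed
equilibrium $\bar\Sigma$.
By Theorem~\ref{thm:class} the time average of every continuous function $F$
of the state converges in probability to $F(\bar\Sigma)$.

\subsection{Microcanonical ensemble}

Choose $\varepsilon_N \to 0$ and $k_N \to \infty$ so slowly that the shell
\begin{displaymath}
   \Omega_N = \{ \, |Q_k - \bar Q_k| \leq \varepsilon_N \mbox{ for } k \leq k_N \}
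\end{displaymath}
has probability tending to $1$ in the initial ensembles.
The generalised microcanonical ensemble is the normalised Liouville measure
on~$\Omega_N$.

\begin{corollary} {\em (Equivalence of ensembles)} \label{cor:equiv}
   Let admissible initial ensembles have sharp charges.
   In every sequence of invariant ensembles that are admissible, for some $E$
   and $C_0$, and have the same sharp charges, $\Sigma$ converges in
   probability to $\bar\Sigma$.
   This applies to the generalised microcanonical ensemble.
\end{corollary}

\begin{proof}
For an invariant ensemble the time average in Theorem~\ref{thm:class} has no
effect, which proves the first statement.
By~\eqref{eqn:entropy} we have $\mu_N(\Omega_N) \geq {\rm e}^{-CN}$, and $H$
varies by at most $\varepsilon_N$ on $\Omega_N$.
So the microcanonical ensemble has density at most ${\rm e}^{(C+1)N}$ with
respect to $\mu_N$, and it is admissible.
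\end{proof}

\subsection{Canonical ensemble}

The canonical ensemble of~\cite{CLNPT,BCLN22} has density proportional to
$\exp(-N \sum \gamma_i F_i)$, where
\begin{displaymath}
   \sum \gamma_i F_i = \sum \gamma_i x_i^2 + B_x(y) \,, \qquad
   B_x(y) = \sum_{i<j} \Gamma_{ij} L_{ij}^2 \,, \qquad
   \Gamma_{ij} = \frac{\gamma_i - \gamma_j}{a_i - a_j} \,.
\end{displaymath}
If $\gamma_i = \gamma(a_i)$ with a $C^1$ function of positive derivative, then
$B_x(y)$ lies between two positive multiples of $|y|^2$.
Conditioned on a bound for $H$ the ensemble is then admissible.
By Corollary~\ref{cor:equiv} it gives the correct averages as soon as its
charges are sharp and have the correct values.
In general, however, this cannot be arranged.

\begin{theorem} {\em (Failure of the canonical ensemble)}
   Let $a_i = i/N$.
   There are admissible initial ensembles with sharp charges such that for no
   choice of multipliers $\gamma_i$, which may depend on $N$, the canonical
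   ensembles exist and $\Sigma$ converges to $\bar\Sigma$ in probability.
\end{theorem}

\begin{proof}
Put $I_- = [0, \frac15]$, $I_0 = [\frac25, \frac35]$ and $I_+ = [\frac45, 1]$.
For $0 < \varepsilon < 1$ let $f = \varepsilon$ on $I_0$ and
$f = (5 - \varepsilon)/4$ elsewhere.
The state $\bar\Sigma$ with $X = f \, \dee\lambda$, $Z = 0$ and
$Y = (1 + \lambda) X$ is an equilibrium with $\beta = -1$.
As initial ensemble take~\eqref{eqn:Gauss} with independent centred Gaussian
components of variances $f(a_i)/N$ and $(1 + a_i) f(a_i)/N$, conditioned on
$H \leq 2$.
Its relative entropy is of order $N$, since this is so for the Gaussian
vectors, and $\Sigma \to \bar\Sigma$ by the law of large numbers.

Assume that $\Sigma \to \bar\Sigma$ also in a sequence of canonical ensembles.
If some $\Gamma_{ij}$ were negative then $B_x$ would take negative values for
$x$ near the $i$th axis, and the density would not be integrable.
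So $\gamma_i$ is non-decreasing in $i$.
Given $x$, the momentum is Gaussian on $x^\perp$ and $2 N B_x(y)$ is a
chi-square variable with $N - 1$ degrees of freedom.
With probability tending to $1$ we therefore have
\begin{displaymath}
   B_x(y) \leq 1 \,, \qquad X(I_\pm) \geq \tfrac16 \,, \qquad
   \det \Sigma(I_\pm) \geq \tfrac16 X(I_\pm) \,.
\end{displaymath}
We identify an interval with its group of modes.
For $j \notin I_\pm$ the sum $\sum_{i \in I_\pm} L_{ij}^2$ is the squared norm
of the restriction of $x_j y - y_j x$ to $I_\pm$.
It is at least $x_j^2 \det \Sigma(I_\pm) / X(I_\pm) \geq x_j^2/6$.
Let $\gamma^-$ be the largest multiplier in $I_-$ and $\gamma^+$ the smallest
one in $I_+$.
Since $\Gamma_{ij} \geq |\gamma_i - \gamma_j|$ we obtain
\begin{equation} \label{eqn:gamma}
   \sum_{j \notin I_-} (\gamma_j - \gamma^-) x_j^2 \leq 6 \,, \qquad
   \sum_{j \notin I_+} (\gamma^+ - \gamma_j) x_j^2 \leq 6 \,,
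\end{equation}
and in particular $\gamma^+ - \gamma^- \leq 36$.

Now let $x$ satisfy~\eqref{eqn:gamma}, and for $i \in I_0$ consider
$d_i = \sum_{j \neq i} \Gamma_{ij} x_j^2$.
The indices $j \in I_\pm$ contribute at most $60$.
The others contribute at most the maximum of $\Gamma_{ij}$ over
$j \notin I_- \cup I_+$.
This is a Hardy--Littlewood maximal function of the increments of $N \gamma_j$,
whose sum is at most $36 N$.
By the weak type inequality there are an absolute constant $C$ and a set
$J \subset I_0$ of at least $N/10$ indices on which $d_i \leq C$.
On the subspace of vectors $y \in x^\perp$ supported in $J$ we then have
$B_x(y) \leq 2 \sum d_i y_i^2 \leq 2C |y|^2$.
Hence the orthogonal projection of the momentum to this subspace has
covariance at least $1/(4CN)$.
The dimension of the subspace is at least $N/10 - 1$, so that
$Y(I_0) \geq 1/(50 C)$ with probability tending to $1$.
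But in $\bar\Sigma$ we have $Y(I_0) \leq 2 \varepsilon / 5$, which is a
contradiction for $\varepsilon < 1/(20 C)$.
\end{proof}

\subsection{Thermal quenches}

In~\cite{CLNPT,BCLN22} the initial ensemble is the Gibbs measure at temperature
$T$ of a Neumann system with other, uniformly bounded, spring constants.
Conditioned on an energy bound that holds with probability tending to $1$ it
is admissible, so Theorem~\ref{thm:class} applies in all phases.
The momenta are Maxwellian, whence initially $Z \to 0$ and $Y \to T \rho$.
If the initial $X$ converges to $X_0$, and $U_0$ and $G$ denote the Stieltjes
transforms of $X_0$ and $\rho$, then~\eqref{eqn:equi} becomes
\begin{displaymath}
   U_*(z)^2 = U_0(z) \, \frac{1 - T G(z)}{\beta - z} \,.
\end{displaymath}
Here $\beta$ is the negative solution of $T G(\beta) = 1$ if there is one, and
$\beta = 0$ otherwise.

For the semicircle law of radius $2J$, where $J = \frac14$ in our units, we
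have $G(0) = 1/J$.
When $T > J$ the Lagrange multiplier relaxes to $\beta = -(T - J)^2/T$.
When $T \leq J$ it relaxes to the edge $\beta = 0$, and $X_*$ has an atom
there of mass $\sqrt{X_0(\{0\}) (1 - T/J)}$.
This proves the dynamical transition at $T = J$ found in~\cite{CLNPT}.
Whether the particular canonical ensembles computed for these quenches
in~\cite{BCLN22,GCLS} have sharp charges is a question about their
equilibrium statistics which we do not decide.

\appendix

\section{An Identity for the Weyl Functions}
\label{app}

For complex numbers $U \neq 0$ and $v$ we have
\begin{displaymath}
   |U|^2 \big( (\im v)^2 - \im U \, \im (v^2/U) \big) = \big( \im (v \bar U) \big)^2 \,.
\end{displaymath}
Both sides scale in the same way with $|U|$ and $|v|$, and for
$U = {\rm e}^{\ii \alpha}$, $v = {\rm e}^{\ii \theta}$ this is
$\sin^2 \theta - \sin \alpha \sin (2 \theta - \alpha) = \sin^2 (\theta - \alpha)$.
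Apply the formula with $v = s$ and with $v = V$ and subtract.
Since $W = (V^2 - s^2)/U$ the result is
\begin{displaymath}
   |U|^2 \big( \det \im M + (\im s)^2 \big)
   = \big( \im (s \bar U) \big)^2 - \big( \im (V \bar U) \big)^2 \,.
\end{displaymath}
The right hand side is the product of the two numbers
$\im ((\pm V - s) \bar U) = |U|^2 \im n_\pm$.
Division by $|U|^2$ gives~\eqref{eqn:key}.

\end{document}
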